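\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\ty}{\nabla\mathrm{Y}}
\newcommand{\yt}{\mathrm{Y}\nabla}
\newcommand{\step}[1]{\par\medskip\emph{Step #1.}}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{An intrinsically knotted graph\\ has at least three links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an affirmative answer to Naimi's question of
whether an intrinsically knotted graph must have two distinct nonsplit links.
We show that every embedding of such a graph contains
at least three links with odd linking number,
and that two of them have no component in common.
\end{abstract}

\section{Introduction}

A graph is \dfn{intrinsically knotted} (IK)
if each of its embeddings in $S^3$ has a nontrivially knotted cycle,
and \dfn{intrinsically linked} (IL) if each has a nonsplit link.
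An \dfn{odd link} in an embedded graph is
a pair of disjoint cycles with odd linking number.
An embedding is \dfn{paneled} if every cycle bounds a disk
whose interior misses the graph.
Conway and Gordon~\cite{CG} and Sachs~\cite{Sa}
found an odd link in every embedding of $K_6$,
and the same holds for all seven graphs of the Petersen family,
each of which has 15 edges.
By Robertson, Seymour, and Thomas~\cite{RST},
the following are equivalent for a graph:
it is not IL;
it has an embedding with no odd link;
it has a paneled embedding;
it has no minor in the Petersen family.
So every embedding of an IK graph contains at least one odd link.

Foisy~\cite{Fo} and Taniyama and Yasuhara~\cite{TY}
showed that two odd links force a knot
when their four components are joined alternately in a ring,
forming a \emph{double-linked $D_4$}.
Foisy asked whether every embedding of an IK graph contains
this configuration.
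His question remains open.
The completeness of the algorithm of Miller and Naimi~\cite{MN} depends on it,
and so does part of the list of obstructions
of Mattman and Pavelescu~\cite{MP}.
As a step toward it, Naimi~\cite[Question~2(b)]{Na}
asked whether an IK graph must have even two distinct nonsplit links.

Naimi, Pavelescu, and Schwartz~\cite{NPS} proved that
an IK graph stays IL when an edge of a 3-cycle is deleted.
This yields a second link whenever the first one uses such an edge.
But Mattman, Naimi, Pavelescu, and Pavelescu~\cite{MNPP}
found IK graphs that cease to be IL when one edge is deleted.
Many links are known to occur in particular IK graphs, such as $K_7$~\cite{FM},
but to our knowledge the best bound valid for all IK graphs has been one.
We prove that there are always three odd links,
and that two of the odd links consist of four different cycles,
as a double-linked $D_4$ would require (Theorem~\ref{main}).
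We do not know whether three is best possible.

A \dfn{$\yt$ move} deletes a vertex of degree three
and joins its neighbors by a 3-cycle;
its inverse is a \dfn{$\ty$ move}.
A $\yt$ move on a graph that is not IL
gives a graph that is not IL~\cite{MRS,Sa}.
Flapan and Naimi~\cite{FN} used $\yt$ moves to reach a graph
with an explicit symmetric embedding,
and then ruled out each possible knot in that embedding.
We also use an explicit embedding and, in our last reduction, $\yt$ moves.
Their example identifies the obstacle to using such moves:
a $\yt$ move can turn an IK graph into one that is not,
because the new 3-cycle need not bound a disk that misses the rest of the graph.
In our embedding all the new 3-cycles do bound such disks,
so the moves can be undone without creating a knot.

A \dfn{minor} of a graph is obtained from a subgraph by contracting edges.
An IK graph is \dfn{minor minimal} if no proper minor of it is IK.
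Our graphs are finite and our embeddings are tame.
Loops, parallel edges, and subdivisions
have no effect on whether a graph is IK or IL.

\section{Description of the embedding $J$}
\label{description}

A \dfn{two-cycle graph} consists of two disjoint cycles $A$ and $B$
and some edges, called \dfn{rungs}, that join $A$ to $B$.
We embed such a graph using the model of $S^3$
that underlies arc presentations of knots~\cite{Cr,Dy}.

Regard $S^3$ as the unit sphere in $\mathbb{C}^2$, with coordinates $(z,w)$.
Place $A$ on the circle $z=0$ and $B$ on the circle $w=0$,
and let each rung be a quarter of a great circle.
We call this embedding $J$.
Its construction is symmetric in $A$ and $B$.
The circle $B$ bounds the \dfn{pages}
\[
\Pi_\theta=\{(z,\sqrt{1-|z|^2}\,e^{i\theta}) : |z|\le 1\},
\]
each of which we identify with the unit disk by means of $z$.
The circle $A$ passes through the center of every page,
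and each rung is a radius of a page.
A vertex $a$ of $A$ and an arc $\gamma$ of $B$ determine
a \dfn{sector} $\Delta(a,\gamma)$ of the page containing $a$.

Let $K$ be a cycle that contains a rung and misses an edge $e$ of $A$.
Rotate so that $\Pi_0$ meets the interior of $e$.
We get a diagram of $K$ by projecting to the unit disk,
with $\theta\in(0,2\pi)$ as height.
The cycle $K$ makes some number $k$ of excursions from $B$,
each consisting of a rung, a path in $A$ (possibly one vertex), and another rung.
These occupy disjoint intervals of heights,
so we can flatten each one into a page of its own.
If $k\le2$, then $K$ now lies in a sphere and is trivial.
If $k\ge3$, shrink each component of $K\cap B$ to a point
and straighten each excursion to a chord.
The diagram becomes a closed polygon inscribed in $B$,
and we may assume that no three of its sides are concurrent.
Number the sides $c_1,\dots,c_k$ in the order
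in which the excursions occur along $A-e$.
Then $c_j$ passes over $c_i$ whenever they cross and $i<j$.

\section{Trivial knots in $J$}

We will use the following lemma of B\"ohme~\cite{Bo} (see also~\cite{RST}).
Given distinct cycles in a paneled embedding,
any two of which have connected or empty intersection,
there are disks bounded by these cycles
whose interiors miss the graph and each other.

\begin{theorem}
\label{join}
Let $K$ be a cycle in a two-cycle graph,
and let $e$ be an edge of $A\cup B$ that is not in $K$.
If $(A\cup B\cup K)-e$ is not IL,
then $K$ is a trivial knot in the embedding $J$.
\end{theorem}

\begin{proof}
We may assume that $e$ lies in $A$, that $K$ contains a rung,
and, in the notation above, that $k\ge3$.
Let $G_K$ be the graph consisting of
a cycle, still called $B$, through the $k$ vertices of the polygon
in their circular order,
a path $v_1\cdots v_k$,
and rungs from each $v_i$ to the two ends of $c_i$.
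We also write $c_i$ for the union of the two rungs at $v_i$,
and $K$ for the union of all the $c_i$.
Since $G_K$ is a minor of $(A\cup B\cup K)-e$,
it has a paneled embedding $\Psi$, in which $K$ is trivial.
We compare $\Psi$ with $J$ in three steps.

\step{1}
After a homeomorphism of $S^3$, the embedding $\Psi$ has the following form.
The cycle $B$ is the circle $w=0$,
the graph misses the interior of $\Pi_0$,
and the $c_i$ are straight chords in distinct pages.

Proof:
Remove an edge from $B$ to get a path $B^-$,
and let $I_i$ be the subpath of $B^-$ joining the ends of $c_i$.
B\"ohme's lemma applies to $B$ and the cycles $c_i\cup I_i$.
Let $D_0,D_1,\dots,D_k$ be the resulting disks, with $\partial D_0=B$.
Along an edge of $B$ these disks meet like the pages of a book.
Near a vertex of $B$ they are cones over arcs in a small sphere,
and these arcs are disjoint except where they end on $B$.
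Hence a thin tube about $B$ has polar coordinates in which
$D_0$ has angle $0$, and each other $D_i$ is a radial strip over $I_i$
whose angle is a continuous function $\theta_i\colon I_i\to(0,2\pi)$.

The graphs of the $\theta_i$ are disjoint in $B^-\times(0,2\pi)$.
Sweep along $B^-$, and give each $\theta_i$, when it first appears,
an unused constant in $(0,2\pi)$ lying between
the constants of the functions just below and just above it.
At every point of $B^-$ the constants are then in the same order as the functions.
So we can change the angular coordinate
to make the $\theta_i$ equal to these constants.
Now push each $c_i$ across $D_i$ into the tube,
by an ambient isotopy that fixes $D_0$ and the other $c_j$.
Identify $D_0$ with $\Pi_0$,
and the tube with a standard tube about the circle $w=0$.
Each $c_i$ then lies in a page, where it can be straightened.
This proves Step~1.

\medskip

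Project $\Psi$ to the unit disk, with the path $v_1\cdots v_k$ in general position.
There are no crossings on $B$, and $K$ projects to the same polygon as in $J$.
Call a crossing of $c_i$ and $c_j$, with $i<j$,
\dfn{correct} if $c_j$ passes over $c_i$.
We must show that $K$ stays trivial when all its crossings are made correct.

List the rungs of $G_K$ in the counterclockwise order of their ends on $B$,
breaking ties once and for all.
Fix $1\le p<q\le k$.
A \dfn{lower leg} is a path $v_1\cdots v_i$, with $i\le p$,
followed by a rung at $v_i$.
An \dfn{upper leg} is a path $v_k\cdots v_j$, with $j\ge q$,
followed by a rung at $v_j$.
The \dfn{foot} of a leg is its end on $B$.
Let $\alpha_1,\dots,\alpha_{2p},\alpha_{2p+1}=\alpha_1$
be the lower legs in cyclic order.
Let $F_m$ be the closed counterclockwise arc of $B$
from the foot of $\alpha_m$ to the foot of $\alpha_{m+1}$;
it is a point if these feet coincide.
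We say $(p,q)$ \dfn{overlaps} if no $F_m$ contains the feet of all the upper legs.
An index $r$, with $1<r<k$, is a \dfn{break} if $(r-1,r+1)$ does not overlap.
The breaks divide $[1,k]$ into closed intervals, which we call \dfn{blocks}.

\step{2}
If $c_i$ and $c_j$ cross, then $i$ and $j$ lie in a common block.
Within each block, either all crossings are correct or none is.

Proof:
For disjoint 1-chains $\alpha$ and $\beta$ in $\Psi$,
let $\omega(\alpha,\beta)$ be the sum of the signs of the crossings between them.
This is bilinear.
For disjoint cycles it is twice the linking number,
and hence is zero, since $\Psi$ is paneled.
If $(p,q)$ overlaps, choose for each $m$ an upper leg $\beta_m$
whose foot is not in $F_m$, and put
\[
s(p,q)=\sum_{m=1}^{2p}\omega(\alpha_{m+1}-\alpha_m,\ \beta_m).
\]
The choices do not matter.
Indeed, if $\beta$ and $\beta'$ are two choices for $\beta_m$,
we can close up $\alpha_{m+1}-\alpha_m$ by $F_m$,
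and $\beta'-\beta$ by an arc of $B-F_m$, to get disjoint cycles.
So $\omega(\alpha_{m+1}-\alpha_m,\beta'-\beta)=0$.

Suppose $p'\le p<q\le q'$ and $(p',q')$ overlaps.
The arcs for $p$ subdivide the arcs for $p'$,
and the upper leg chosen for an arc serves for all its parts.
So $(p,q)$ overlaps and, by telescoping,
\begin{equation}
\label{refine}
s(p,q)=s(p',q').
\end{equation}

Next suppose $c_i$ and $c_j$ cross, with $i<j$, and take $(p,q)=(i,j)$.
Orient the two chords so that $c_i=\alpha'-\alpha$ and $c_j=\beta'-\beta$,
where $\alpha,\alpha'$ are lower legs, $\beta,\beta'$ are upper legs,
and the feet of $\alpha,\beta,\alpha',\beta'$ occur counterclockwise.
We can use $\beta'$ for all the arcs $F_m$ from $\alpha$ to $\alpha'$,
and $\beta$ for the others.
So $(i,j)$ overlaps, and
\[
s(i,j)=\omega(\alpha'-\alpha,\beta')+\omega(\alpha-\alpha',\beta)
=\omega(c_i,c_j).
\]
With these orientations, $\omega(c_i,c_j)$ has one value at every correct crossing
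and the opposite value at every other crossing.

Since $(i,j)$ overlaps, no $r$ with $i<r<j$ is a break.
Also $s(i,j)=s(i,i+1)$, by~\eqref{refine}.
Finally, if $1<r<k$ and $r$ is not a break, then~\eqref{refine} gives
$s(r-1,r)=s(r-1,r+1)=s(r,r+1)$.
Hence $\omega(c_i,c_j)$ is the same for all the crossings in a block.
This proves Step~2.

\step{3}
Let $r$ be a break.
In any knot diagram carried by the polygon,
changing all the crossings among $c_r,\dots,c_k$
does not affect whether the knot is trivial.

Proof:
Since $r$ is a break, there are points $x\ne y$ dividing $B$ into two closed arcs,
one containing the ends of every $c_i$ with $i<r$,
and the other the ends of every $c_j$ with $j>r$.
Join $x$ to $y$ by a segment.
If this segment is a side of the polygon, bend it slightly,
so that it still separates the $c_i$ with $i<r$ from the $c_j$ with $j>r$.
Close it up outside the disk to get a simple closed curve.
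The crossings among $c_r,\dots,c_k$ are on one side of this curve,
and all other crossings are on the other side.
The curve meets the polygon only at $x$, at $y$,
and in at most one more point, which lies on $c_r$.
After a small perturbation it crosses the polygon at most three times,
and therefore, by parity, at most twice.
So the diagram is a connected sum,
and our change replaces one summand by its mirror image.
A connected sum is trivial exactly when both summands are.
This proves Step~3.

\medskip

Start with the diagram of $K$ given by $\Psi$.
Taking its mirror image if necessary, we make the first block correct.
Applying Step~3 as needed at the successive breaks,
we make the other blocks correct.
The result is the diagram of $K$ given by $J$,
and it still represents the trivial knot.
\end{proof}

\section{A graph with few links is not IK}

We need two more known results.
First, a minor minimal IK graph is simple and 3-connected,
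and none of its vertices of degree three lies on a 3-cycle~\cite[Section~4]{MP}.
The second is the two paths theorem of Seymour and Thomassen,
in the form given in~\cite[(2.4)]{RSTH}.
Let $u,a,v,b$ be distinct vertices of a graph
that does not contain disjoint paths from $u$ to $v$ and from $a$ to $b$.
Suppose every set of two or more vertices other than $u,a,v,b$
has at least four neighbors outside the set.
Then the graph can be drawn in a disk
with $u,a,v,b$ on the boundary in this order.

\begin{theorem}
\label{main}
Every embedding of an intrinsically knotted graph contains at least three odd links,
and some two of its odd links have no component in common.
\end{theorem}

\begin{proof}
Assume that some embedding $\Gamma$ of an IK graph $G$
either has at most two odd links,
or has the property that any two of its odd links share a component.
Both conditions pass to the induced embeddings of minors,
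because distinct cycles of a minor come from distinct cycles of $G$,
and disjoint ones from disjoint ones with the same linking number.
So we may take $G$ to be minor minimal IK.
We know $\Gamma$ has at least one odd link.
In six steps we determine the structure of $G$,
and then we embed it with no nontrivial knot.
Step~1 is a variant of an argument in~\cite[Section~4]{MP}.
The subdivided $K_4$ of Step~4 and the vertex splitting of Step~5
are standard devices in the theory of signed graphs.

\step{1}
No three vertices of $G$ separate
a set of two or more vertices from another such set.

Proof:
Otherwise $G$ is the union of edge-disjoint subgraphs $G_1$ and $G_2$
that share exactly three vertices, each having at least two more.
Attach a new Y to these three vertices of $G_i$.
As $G$ is 3-connected, the result is a proper minor of $G$,
so it has a knotless embedding.
Remove a thin open ball about the Y.
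This leaves $G_i$ in a ball, with just the three vertices on the boundary.
Glue the two balls together to get an embedding of $G$.
A cycle with edges in both balls changes sides exactly twice,
so it is the connected sum of two trivial knots.
Hence $G$ is not IK, a contradiction.

\medskip

An \dfn{ear} of an odd link is a path
whose two ends are distinct vertices of the same component,
and which has no edge or other vertex in the link.
An ear splits that component into two cycles,
exactly one of which has odd linking number with the other component.
So every ear lies in a second odd link, which shares a component with the first.

\step{2}
Some cycle is a component of every odd link of $\Gamma$.

Proof:
Suppose not.
By our assumption on $\Gamma$, there are then either
exactly two odd links, with no common component,
or exactly three, formed by three disjoint cycles.
In both cases no odd link has an ear.
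Let $A\cup B$ be an odd link.
A component of $G-(A\cup B)$ would have
at most one neighbor on each of $A$ and $B$,
contrary to 3-connectedness.
So $G$ is a two-cycle graph.
This excludes the case of three disjoint cycles.

Let $L$ be the other odd link, and let $K$ be any cycle of $G$.
If $L\subset A\cup B\cup K$, let $e$ be an edge of $L$ that is not in $K$.
Otherwise let $e$ be any edge of $A\cup B$ that is not in $K$.
In both cases $e$ lies in $A\cup B$,
and $(A\cup B\cup K)-e$ contains neither odd link, so it is not IL.
By Theorem~\ref{join}, $K$ is trivial in $J$.
Thus $G$ is not IK, a contradiction.

\medskip

From now on $A$ denotes the cycle given by Step~2, and $H=G-V(A)$.
Call a cycle of $H$ \dfn{odd} if it has odd linking number with $A$ in $\Gamma$.
This parity is additive on the mod~2 cycle space of $H$.
An ear with its ends on $A$ would give
an odd link that does not have $A$ as a component.
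So $A$ has no chords, and:
\begin{quote}
$(*)$ \ A connected subgraph of $H$ that is disjoint from some odd cycle
has at most one neighbor on $A$.
\end{quote}

\step{3}
Any two odd cycles share at least two vertices.

Proof:
Suppose $Z_1$ and $Z_2$ are odd and $Z_1\cap Z_2\subset\{p\}$,
where $p$ is a vertex of $Z_1$.
Let $M$ be the union of the components of $H-p$ that meet $Z_1\cup Z_2$.
Each vertex of $M$ is joined to $Z_1-p$ in $H-Z_2$,
or to $Z_2-p$ in $H-Z_1$.
So, by~$(*)$, all the neighbors of $M$ on $A$ are among two vertices $a$ and $b$.
Now $\{p,a,b\}$ separates $M$ from the rest of $A$.
By Step~1, $G$ has only one vertex outside $M\cup\{p,a,b\}$.
Then $A$ is a 3-cycle and this vertex of it has degree three,
which is impossible.

\step{4}
Some vertex lies on every odd cycle.

Proof:
Suppose not.
Then there is more than one odd cycle.
By Step~3, some odd cycle lies in a subgraph $\Theta$ of $H$
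made of three internally disjoint paths $P_0,P_1,P_2$ with common ends $s$ and $t$.
Exactly two cycles of $\Theta$ are odd, say $P_0\cup P_1$ and $P_0\cup P_2$.
Choose $\Theta$ so that $P_0$ is as short as possible.

Some odd cycle misses $s$, and it meets the tree $\Theta-s$ at least twice.
By additivity it contains a path $R$, meeting $\Theta$ only at its two ends,
that forms an odd cycle $Z$ with a path of $\Theta-s$.
Suppose neither end of $R$ is interior to $P_2$.
Then $Z$ meets $P_0\cup P_2$ in a subpath of $P_0-s$,
which has an edge by Step~3.
So $Z\cup P_0\cup P_2$ contradicts the choice of $\Theta$.
Hence one end of $R$ is interior to $P_2$,
and, by symmetry, the other is interior to $P_1$.

Thus $S=\Theta\cup R$ is a subdivided $K_4$.
Let $z_1,\dots,z_4$ be its vertices of degree three.
We call its six subdivided edges \dfn{branches}
and its four subdivided triangles \dfn{faces}.
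Three faces are odd by construction, and so the fourth is too.
The \dfn{star} of $z_i$ is the complement in $S$ of the face opposite $z_i$.
Say that a vertex of $A$ \dfn{reaches} a vertex of $S$
if they are joined by a path with interior in $H-S$.
By~$(*)$ and 3-connectedness, every vertex of $A$ reaches $S$.
By~$(*)$, at most one vertex of $A$ reaches each star.
So $A$ has three or four vertices.
Note that an interior vertex of a branch lies in two stars.

If $A$ has three vertices $a,b,c$, then, after relabeling,
$b$ reaches only $z_1$ and $c$ reaches only $z_2$.
So $\{a,z_1,z_2\}$ separates $\{b,c\}$ from $\{z_3,z_4\}$, contrary to Step~1.
Hence $A$ has four vertices $a_1,\dots,a_4$, where $a_i$ reaches only $z_i$.
A component of $H-S$ adjacent to $a_i$ would be cut off by $\{a_i,z_i\}$.
So the edges between $A$ and $H$ are exactly the four edges $a_iz_i$.
By~$(*)$, every odd cycle meets every branch.

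Suppose the branch $z_1z_2$ has an interior vertex.
By 3-connectedness there is a path $Q$ in $H$, meeting $S$ only at its ends,
from an interior vertex $x$ of this branch to a vertex $y$ of $S$ off the branch.
If $y$ lies on a face containing the branch, then $Q$ splits that face into two cycles.
If $y$ is interior to the branch $z_3z_4$,
then the face $z_1z_3z_4$ is the sum of the two cycles
formed by $Q$ with $xz_1z_3y$ and with $xz_1z_4y$.
In either case one of the two cycles is odd and misses a branch, a contradiction.
By symmetry, every branch is a single edge.

A component of $H-S$ would be adjacent to all three vertices of some face.
That face would be the sum of three cycles through the component,
each containing only two of the $z_i$,
and again one of these would be odd and miss a branch.
So $H=S$, and $G$ has only 14 edges.
Then $G$ is not even IL.
This proves Step~4.

\medskip

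Let $X$ be the set of vertices that lie on every odd cycle.
A \dfn{piece} is a component of $H-X$ or an edge with both ends in $X$.

\step{5}
We can write $X=\{x_1,\dots,x_n\}$, with $n\ge2$ and $x_0=x_n$,
and divide the pieces into $n$ nonempty \dfn{sections}, as follows.
Each piece of the $j$th section is attached to $X$ exactly at $x_{j-1}$ and $x_j$.
The odd cycles are the cycles obtained by choosing, for every $j$,
a path from $x_{j-1}$ to $x_j$ through one piece of the $j$th section.

Proof:
Pick $p\in X$.
As $H-p$ has no odd cycle, additivity lets us divide the edges at $p$
into two classes so that a cycle is odd
exactly when it uses one edge from each class.
Split $p$ accordingly into two vertices $x_0$ and $x_n$.
The odd cycles become the paths from $x_0$ to $x_n$,
and the other vertices of $X$ become the vertices that separate $x_0$ from $x_n$.
By Step~3 and Menger's theorem there is at least one of these.
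Call them $x_1,\dots,x_{n-1}$, in their order along one such path.
A piece attached to $x_i$ and $x_j$, with $j\ge i+2$, would bypass $x_{i+1}$.
A component attached to at most one $x_i$ would miss every odd cycle,
and so by~$(*)$ it would be cut off by at most two vertices.
This proves Step~5.

\step{6}
Let $M$ be a component of $H-X$, attached to $X$ at $u$ and $v$.
Then $M$ is of one of the following two types.
\begin{enumerate}
\item[(i)]
$M$ is one vertex, whose neighbors are $u$, $v$, and a vertex $a$ of $A$.
No other piece has these same three neighbors.
\item[(ii)]
$M$ is the only piece in its section,
and has exactly two neighbors $a$ and $b$ on $A$.
Its vertices can be divided into two adjacent connected sets,
$M_1$ adjacent to $u,v,a$ and $M_2$ adjacent to $u,v,b$.
Together with its edges to $u,a,v,b$, it can be drawn in a disk
with these four vertices on the boundary in this order.
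\end{enumerate}

Proof:
By 3-connectedness $M$ has a neighbor $a$ on $A$.
If it has no other, then Step~1, applied to $\{u,v,a\}$, gives~(i).
So suppose it has at least two.
By~$(*)$, $M$ meets every odd cycle, so it is alone in its section.
No vertex of $M$ is in $X$, so by Menger's theorem
there are two internally disjoint paths from $u$ to $v$ through $M$.
Enlarge their interiors to connected sets $M_1$ and $M_2$
that partition the vertices of $M$.
Each of these misses an odd cycle.
By~$(*)$, they have just one neighbor each on $A$,
which we call $a$ and $b$, and $a\ne b$.

Now consider the graph formed by $M$ and its edges to $u,a,v,b$.
By~$(*)$, it has no disjoint paths from $u$ to $v$ and from $a$ to $b$.
Suppose a set of two or more vertices of $M$
had at most three neighbors outside the set.
These neighbors would separate it from one of $u,a,v,b$
and from a third vertex of $A$,
contrary to Step~1 or to 3-connectedness.
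So the two paths theorem gives the required drawing.
This proves Step~6.

\medskip

We now turn $G$ into a two-cycle graph $G'$.
Perform a $\yt$ move on each piece of type~(i).
For each piece of type~(ii), contract $M_1$ onto $a$
and contract $M_2$ to a vertex $m$.
Every section without a piece of type~(ii) now consists of parallel edges $uv$;
keep one of them, and subdivide it by a vertex $m$.
Delete any remaining repeated edges.
Each section has become a path $\gamma=umv$,
and these paths form a cycle $B$.
The rungs of $G'$ are the edges of $G$ between $A$ and $X$,
the edges $au,av$ for each piece of type~(i),
and the edges $au,av,am,bm$ for each piece of type~(ii).

Let $e$ be an edge of $A$.
By Step~2, $G-e$ contains no odd link of $\Gamma$, so it is not IL.
Hence $G'-e$ is not IL either.
Every cycle of $G'$ other than the great circle $A$ misses an edge of $A$.
So, by Theorem~\ref{join}, the embedding $J$ of $G'$ has no nontrivial knots.

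We use $J$ to embed $G$.
Keep $A$, $X$, and the edges of $G$ between them where they are.
Draw each piece that is an edge along the arc $\gamma$ of its section.
Draw each piece of type~(i), with its three edges,
inside the sector $\Delta(a,\gamma)$, which has corners $u,a,v$.
Draw each piece of type~(ii), with its edges,
inside the disk $\Delta(a,\gamma)\cup\Delta(b,\gamma)$,
which has corners $u,a,v,b$.
The interiors of these disks miss each other and the rest of $G$,
so this is an embedding.

Let $K$ be a cycle in this embedding.
We move $K$ into $G'$ one disk at a time.
If at some stage $K$ lies entirely in the disk under consideration,
then it is trivial.
Otherwise it meets the disk in disjoint arcs that join corners,
and possibly in some isolated corners.
In a disk of type~(i) there is at most one arc,
and we slide it onto the side that joins its ends.
In a disk of type~(ii) there are at most two arcs.
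If there is one, we slide it onto the two-edge path through $m$ with the same ends.
If there are two, then one joins $a$ to $u$ or $v$,
and the other joins $b$ to the remaining corner.
We slide the first onto the rung $au$ or $av$,
and the second onto the two-edge path through $m$ with the same ends.
These isotopies take place within the disk and leave the rest of $K$ fixed.
When all the disks have been treated, $K$ is a cycle of $G'$ in the embedding $J$,
and so it is trivial.
Therefore $G$ is not IK, which is the contradiction we wanted.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo}
T.~B\"ohme,
\emph{On spatial representations of graphs},
in: Contemporary Methods in Graph Theory (R.~Bodendiek, ed.),
Mannheim, 1990, 151--167.

\bibitem{CG}
J.~H. Conway and C.~McA. Gordon,
\emph{Knots and links in spatial graphs},
J. Graph Theory 7 (1983), 445--453.

\bibitem{Cr}
P.~R. Cromwell,
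\emph{Embedding knots and links in an open book I: Basic properties},
Topology Appl. 64 (1995), 37--58.

\bibitem{Dy}
I.~A. Dynnikov,
\emph{Arc-presentations of links: monotonic simplification},
Fund. Math. 190 (2006), 29--76.

\bibitem{FN}
E.~Flapan and R.~Naimi,
\emph{The Y-triangle move does not preserve intrinsic knottedness},
Osaka J. Math. 45 (2008), 107--111; arXiv:1205.4798.

\bibitem{FM}
T.~Fleming and B.~Mellor,
\emph{Counting links in complete graphs},
Osaka J. Math. 46 (2009); arXiv:math/0611626.

\bibitem{Fo}
J.~Foisy,
\emph{Intrinsically knotted graphs},
J. Graph Theory 39 (2002), 178--187.

\bibitem{MNPP}
T.~W. Mattman, R.~Naimi, A.~Pavelescu, and E.~Pavelescu,
\emph{Intrinsically knotted graphs with linklessly embeddable simple minors},
Algebr. Geom. Topol. 24 (2024).

\bibitem{MP}
T.~W. Mattman and A.~Pavelescu,
\emph{Three thousand obstructions to knotless embedding},
arXiv:2607.01414.

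\bibitem{MN}
J.~Miller and R.~Naimi,
\emph{An algorithm for detecting intrinsically knotted graphs},
Exp. Math. 23 (2014), 6--12.

\bibitem{MRS}
R.~Motwani, A.~Raghunathan, and H.~Saran,
\emph{Constructive results from graph minors: linkless embeddings},
29th Annual Symposium on Foundations of Computer Science, IEEE, 1988, 398--409.

\bibitem{Na}
R.~Naimi,
\emph{A brief survey on intrinsically knotted and linked graphs},
arXiv:2006.07342.

\bibitem{NPS}
R.~Naimi, E.~Pavelescu, and H.~Schwartz,
\emph{Deleting an edge of a 3-cycle in an intrinsically knotted graph
gives an intrinsically linked graph},
J. Knot Theory Ramifications 23 (2014).

\bibitem{RSTH}
N.~Robertson, P.~Seymour, and R.~Thomas,
\emph{Hadwiger's conjecture for $K_6$-free graphs},
Combinatorica 13 (1993), 279--361.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas,
\emph{Sachs' linkless embedding conjecture},
J. Combin. Theory Ser. B 64 (1995), 185--227.

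\bibitem{Sa}
H.~Sachs,
\emph{On a spatial analogue of Kuratowski's theorem on planar graphs---an open problem},
in: Graph Theory (\L ag\'ow, 1981), Lecture Notes in Math. 1018,
Springer, 1983, 230--241.

\bibitem{TY}
K.~Taniyama and A.~Yasuhara,
\emph{Realization of knots and links in a spatial graph},
Topology Appl. 112 (2001), 87--109.

\end{thebibliography}

\end{document}
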